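\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{innercustomcor}{Corollary}
\newenvironment{customcor}[1]
  {\renewcommand\theinnercustomcor{#1}\innercustomcor}{\endinnercustomcor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Sing}{Sing}
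\DeclareMathOperator{\wind}{wind}

\begin{document}

\title[The metric Mattei problem in dimensions 3 and 4]
{The metric Mattei problem for codimension one foliations in dimensions 3 and 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosas proved that the algebraic multiplicity of a holomorphic foliation on $(\C^2,0)$ is a bi-Lipschitz invariant. We prove the same for all codimension one foliations on $(\C^3,0)$ and $(\C^4,0)$. In fact, if $n\leq4$ and a bi-Lipschitz homeomorphism $\varphi$ of $(\C^n,0)$ carries the foliation defined by $\omega$ to the foliation defined by $\omega'$, then $\|\omega'\circ\varphi\|$ and $\|\omega\|$ agree up to a bounded factor. Nothing is assumed about first integrals, separatrices or the reduction of singularities. In arbitrary dimension, we obtain the invariance of the multiplicity when the initial form is non-dicritical and the components of the tangent cone have singular loci of dimension at most two.
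\end{abstract}

\maketitle

\section{Introduction}

A germ of codimension one holomorphic foliation on $(\C^n,0)$, $n\geq2$, is given by a holomorphic $1$-form $\omega$ with $\omega\wedge d\omega=0$ whose zero set $\Sing\omega$ has codimension at least $2$. Write $\omega=\omega_\nu+\omega_{\nu+1}+\cdots$, where the coefficients of $\omega_j$ are homogeneous of degree $j$ and $\omega_\nu\neq0$. The integer $\nu(\omega)=\nu$ is the \textbf{algebraic multiplicity} of the foliation, and $\omega_\nu$ is its \textbf{initial form}. An \textbf{equivalence} between two foliations is a homeomorphism that matches their singular sets and their leaves. The following question, due to Mattei for $n=2$, is the counterpart for foliations of Zariski's multiplicity question.

\begin{question}\label{q:top}
If there is an equivalence $(\C^n,0)\to(\C^n,0)$ between the foliations defined by $\omega$ and $\omega'$, is $\nu(\omega)=\nu(\omega')$?
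\end{question}

Camacho, Lins Neto and Sad \cite{CLS} gave a positive answer for generalized curves in the plane; see \cite{CRS} for later work on foliations by curves. In higher dimension the counterexample to Zariski's question announced in \cite{OAI} gives a negative answer. It consists of two isolated singularities $f,g$ in $\C^4$, of multiplicities $4$ and $5$, with the same embedded topology, and by \cite{Saeki} the foliations defined by $df$ and $dg$ are then equivalent. We do not use this example, but it makes the following version of the question the natural one.

\begin{question}[Metric Mattei problem]\label{q:metric}
Is $\nu(\omega)=\nu(\omega')$ if the equivalence is bi-Lipschitz?
\end{question}

Rosas \cite{Rosas} answered Question \ref{q:metric} for $n=2$. For functions, Risler and Trotman \cite{RT} proved that multiplicity is invariant under bi-Lipschitz right-left equivalence. For hypersurfaces, ambient bi-Lipschitz invariance is due to Fernandes and Sampaio \cite{FS} for $n=3$ and to Sampaio \cite{S26} for $n=4$. A foliation in dimension $n\geq3$, however, may have no invariant hypersurface at all (Example \ref{ex:jouanolou}), and to our knowledge Question \ref{q:metric} was open for every $n\geq3$. We prove the following, where $\|\omega(p)\|$ is the Euclidean norm of the vector of coefficients.

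\begin{customthm}{\ref*{thm:main}}
Let $n\leq4$, and let $\varphi\colon(\C^n,0)\to(\C^n,0)$ be a bi-Lipschitz equivalence between the foliations defined by $\omega$ and $\omega'$. Then there is $C\geq1$ such that, for all $p$ near $0$,
$$C^{-1}\|\omega(p)\|\leq\|\omega'(\varphi(p))\|\leq C\|\omega(p)\|.$$
\end{customthm}

\begin{customcor}{\ref*{cor:main}}
Question \ref{q:metric} has a positive answer for $n\leq4$.
\end{customcor}

Let $R=\sum z_i\,\partial/\partial z_i$. A homogeneous form $\eta$ is \textbf{dicritical} if $\eta(R)=0$. If $\omega_\nu$ is not dicritical, the hypersurface $V(\omega_\nu(R))$ is the \textbf{tangent cone} of the foliation. In this case we have a result in every dimension.

\begin{customthm}{\ref*{thm:alldim}}
Let $\varphi\colon(\C^n,0)\to(\C^n,0)$ be a bi-Lipschitz equivalence between the foliations defined by $\omega$ and $\omega'$. Suppose that $\omega_\nu$ is not dicritical and that $\dim\Sing Z\leq2$ for each irreducible component $Z$ of $V(\omega_\nu(R))$. Then $\nu(\omega)=\nu(\omega')$.
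\end{customthm}

As in \cite{S16}, we first rescale $\varphi$ and pass to a limit $\Psi$. The initial form may vanish on a divisor, so we write $\omega_\nu=h\eta$, where $\eta$ vanishes only in codimension at least $2$. The limit is an equivalence for $\eta$, and a winding number shows that it also preserves the divisor of $h$ with its multiplicities. Sampaio's theorem on the degrees of homeomorphic hypersurface cones \cite{S26} then determines $\deg h$. Together with a holonomy argument, it also determines the degree of $\eta$ when $\eta$ is not dicritical.

The main case is that of a dicritical $\eta$, the cone over a foliation of $\CP^{n-1}$. If $\eta$ has degree $k$, the Baum--Bott formula \cite{BB} expresses $(k+1)^2$ as a sum of residues along the codimension two components of the singular set, weighted by their degrees. For $n\leq4$ these degrees are topological invariants \cite{FFS}. The residues are not even bi-Lipschitz invariants (Example \ref{ex:residues}). We avoid comparing them by using $\Psi$ to pull back the transverse holomorphic structure of the second foliation. Since the punctured radial lines lie in leaves, this structure descends to projective space, and one Bott class computes both degrees. The argument requires $\Psi$ to treat the orientations of all singular components alike, which we prove in Lemma \ref{lem:orientation}.

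The hypothesis $n\leq4$ enters through Theorems \ref{thm:sampaio} and \ref{thm:ffs} and Lemma \ref{lem:separatrix}. We do not settle Question \ref{q:metric} for $n\geq5$, and we do not treat foliations of higher codimension.

\section{Preliminaries}

\subsection{Notation and conventions}

All $1$-forms are integrable. A holomorphic form is \textbf{saturated} if its zero set has codimension at least $2$. The degree of a homogeneous form is the degree of its coefficients. For a continuous function $a$ with no zeros on a loop $c$, we write $\wind(a,c)$ for the winding number of $a\circ c$. We often use that the complement of an analytic set of codimension at least $2$ in a ball, or in $\C^n$, is simply connected.

Near a point where $\omega\neq0$ we have $\omega=g\,du$, with $g$ a unit and $u$ a holomorphic submersion, called a local first integral. Its local fibres are the \textbf{plaques}. Let $W$ be an open set on which $\omega\neq0$ and $\omega'\circ\varphi\neq0$. We say that the homeomorphism $\varphi$ is \textbf{foliated} on $W$ if near each point of $W$
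\begin{equation}\label{eq:tau}
u'\circ\varphi=\tau\circ u
\end{equation}
for local first integrals $u,u'$ and a local homeomorphism $\tau$ of $\C$. An equivalence is foliated outside the singular set. The local degree $\sigma=\pm1$ of $\tau$ is constant if $W$ is connected, and $\varphi$ is \textbf{positive} if $\sigma=1$. Composing $\varphi$ with complex conjugation, and conjugating the Taylor coefficients of $\omega'$, reverses $\sigma$ and changes neither norms nor multiplicities. So it suffices to prove our results for positive equivalences.

\subsection{Topological invariants}

A homeomorphism between analytic sets maps irreducible components onto irreducible components \cite[Lemma A.8]{GL}. We use this fact without comment, together with the following three results.

\begin{theorem}[A'Campo \cite{AC}, L\^e \cite{Le}]\label{thm:acle}
A hypersurface germ that is ambiently homeomorphic to a smooth hypersurface germ is smooth.
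\end{theorem}

\begin{theorem}[Sampaio \cite{S26}]\label{thm:sampaio}
Let $Z,Z'\subset\C^n$ be irreducible homogeneous hypersurfaces with $\dim\Sing Z\leq2$. If a homeomorphism of $\C^n$ fixing $0$ maps $Z$ onto $Z'$, then $\deg Z=\deg Z'$.
\end{theorem}

The condition on $\Sing Z$ is automatic for $n\leq4$.

\begin{theorem}[{Fern\'andez de Bobadilla--Fernandes--Sampaio \cite[Proposition 3.5]{FFS}}]\label{thm:ffs}
If $Z$ and $Z'$ are irreducible homogeneous affine surfaces and $Z\setminus\{0\}$ is homeomorphic to $Z'\setminus\{0\}$, then $\deg Z=\deg Z'$.
\end{theorem}

An analytic hypersurface is \textbf{invariant} if, outside the singular set of the foliation, it is locally a union of plaques.

\begin{lemma}\label{lem:invariant}
An equivalence maps invariant analytic hypersurfaces onto invariant analytic hypersurfaces.
\end{lemma}
\begin{proof}
Outside $\Sing\omega'$, the image is closed and is locally a finite union of plaques, so it is a hypersurface there. The whole image is the closure of this part. Since $\dim\Sing\omega'\leq n-2$, it is analytic by the Remmert--Stein theorem.
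\end{proof}

\subsection{A winding number}

The next construction compares the trivializations of the normal bundles given by two forms. It is in the spirit of the invariance proofs for indices in \cite{CLS}.

Let $\varphi$ be $K$-bi-Lipschitz and foliated on a connected open set $W$, for forms $\omega,\omega'$ that need not be saturated. For $x\in W$ and a small vector $\xi$, put
$$J(x,\xi)=\omega'_{\varphi(x)}\big(\varphi(x+\xi)-\varphi(x)\big).$$
Write $\omega=g\,du$ and $\omega'=g'\,du'$ locally. Since $|u(x+\xi)-u(x)|$ is comparable to the distance from $x+\xi$ to the plaque of $x$, and similarly for $u'$, the map $\tau$ in \eqref{eq:tau} is bi-Lipschitz. Taylor's formula then gives
\begin{equation}\label{eq:J}
J(x,\xi)=g'(\varphi(x))\Big[\tau\Big(u(x)+\frac{\omega_x(\xi)}{g(x)}\Big)-\tau(u(x))\Big]+O(\|\xi\|^2).
\end{equation}
The constants involved depend only on $K$ and on bounds for $g,g'$ and the flow boxes. In particular, if $v$ is bounded and $\omega_x(v)=1$, then $|J(x,\varepsilon v)|$ is bounded below by a positive multiple of $\varepsilon$ for small $\varepsilon>0$.

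\begin{definition}
Let $c$ be a loop in $W$, and let $v$ be a continuous vector field along $c$ with $\omega(v)=1$. We let $\kappa_{\omega,\omega'}(c)$ be the winding number of $s\mapsto J(c(s),\varepsilon v(s))$ for small $\varepsilon>0$.
\end{definition}

This number does not depend on $v$, because the possible choices form a convex set. It depends only on the homotopy class of $c$ in $W$. It can be computed in any holomorphic coordinates, since a change of coordinates alters $J$ by $O(\varepsilon^2)$.

\begin{lemma}\label{lem:kappa}
Assume that $\varphi$ is positive.
\begin{enumerate}[label=(\alph*)]
\item If $a$ and $a'$ are holomorphic units near $c$ and $\varphi(c)$, then
$$\kappa_{a\omega,a'\omega'}(c)=\kappa_{\omega,\omega'}(c)+\wind(a'\circ\varphi,c)-\wind(a,c).$$
\item Suppose that $c$ lies in a leaf, that $\omega=g\,du$ and $\omega'=g'\,du'$ on whole neighbourhoods of $c$ and $\varphi(c)$, and that \eqref{eq:tau} holds there. Then
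$$\kappa_{\omega,\omega'}(c)=\wind(g'\circ\varphi,c)-\wind(g,c).$$
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:J}, the function $(s,\zeta)\mapsto J(c(s),\zeta v(s))$ has no zeros for $\zeta$ in a small punctured disc. Its winding number is $\kappa_{\omega,\omega'}(c)$ in $s$ and $1$ in $\zeta$. The change of forms in (a) amounts to taking $\zeta=\varepsilon/a(c(s))$ and multiplying by $a'(\varphi(c(s)))$, which gives the formula. Part (b) follows from \eqref{eq:J}, as $u$ is constant on $c$.
\end{proof}

\subsection{Limits of bi-Lipschitz equivalences}

\begin{proposition}\label{prop:limit}
Let $\varphi_j$ be positive $K$-bi-Lipschitz equivalences between saturated forms $\omega^j$ and $\omega'^j$, with $\varphi_j(0)=0$, defined on balls centred at $0$ whose radii tend to infinity. Suppose that $\omega^j\to h\eta$ and $\omega'^j\to h'\eta'$ uniformly on compact sets, where $h,h'$ are nonzero homogeneous polynomials and $\eta,\eta'$ are saturated homogeneous forms. Then a subsequence converges to a bi-Lipschitz homeomorphism $\Psi$ of $\C^n$ such that:
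\begin{enumerate}[label=(\alph*)]
\item $\Psi$ is a positive equivalence between $\eta$ and $\eta'$;
\item $\Psi(V(h))=V(h')$, and $h$ and $h'$ vanish to the same order along corresponding components.
\end{enumerate}
\end{proposition}
\begin{proof}
The Arzel\`a--Ascoli theorem, applied to $\varphi_j$ and $\varphi_j^{-1}$, gives $\Psi$. Put $S=\Sing\eta$, $S'=\Sing\eta'$ and
$$W_0=\C^n\setminus(S\cup\Psi^{-1}(S')),\qquad W=W_0\setminus\big(V(h)\cup\Psi^{-1}(V(h'))\big).$$
The set $W$ has full measure. The set $W_0$ is connected, since its complement has Hausdorff dimension at most $2n-4$.

\medskip
\noindent\textit{Step 1: $\Psi$ is foliated on $W_0$.} Near a point of $W$, normalize the first integrals of $\omega^j$ on a fixed transversal, and do the same for $\omega'^j$ near the image point. They converge to first integrals $u,u'$ of $\eta,\eta'$, so $u'\circ\Psi$ is constant on plaques there. Now let $u'$ be a local first integral near any point of $\Psi(W_0)$. The Lipschitz function $u'\circ\Psi$ has zero derivative along the plaques almost everywhere. By Fubini's theorem and continuity, it is constant on each plaque. The same applies to $\Psi^{-1}$, which proves the claim. Local degrees pass to the limit, so $\Psi$ is positive.

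\medskip
\noindent\textit{Step 2: $\Psi(S)=S'$.} Let $x\notin S$, take a local first integral $u$ with $u(x)=0$, and put $f=u\circ\Psi^{-1}$. Each fibre of $f$ is a hypersurface outside $S'$, and $S'$ is nowhere dense in it for dimension reasons. Hence the fibres are analytic, by Remmert--Stein. By Theorem \ref{thm:acle}, $f^{-1}(0)$ is smooth. Choose a small closed coordinate polydisc $\Delta^{n-1}\times\Delta$ centred at $\Psi(x)$ in which $f^{-1}(0)=\{z_n=0\}$.

Since $\Psi$ is a homeomorphism, $f$ has winding number $\pm1$ on the boundary of each vertical disc. So does $f-b$ for small $b$. The fibre $f^{-1}(b)$ is a finite branched cover of $\Delta^{n-1}$. A general vertical disc meets it transversally and outside $S'$, and by Step 1 each intersection point contributes $+1$ to the winding number. Thus $f^{-1}(b)$ is the graph of a holomorphic function with values in $\Delta$. By Cauchy's estimates, the slopes of these graphs are uniformly bounded near $\Psi(x)$. Writing $\eta'=\sum a_i\,dz_i$, we see that the quotients $a_i/a_n$ are bounded, hence holomorphic. As $\eta'$ is saturated, $a_n$ is a unit, and $\Psi(x)\notin S'$. By symmetry $\Psi(S)=S'$, and (a) follows.

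\medskip
\noindent\textit{Step 3: proof of (b).} Let $c$ be a loop in $W$. For large $j$ we have $\kappa_{\omega^j,\omega'^j}(c)=0$, because the regular set of $\omega^j$ is simply connected. The constants in \eqref{eq:J} are uniform in $j$ along $c$, so we may fix $\varepsilon$ and pass to the limit. This gives $\kappa_{h\eta,h'\eta'}(c)=0$. Also $\kappa_{\eta,\eta'}(c)=0$, by (a) and the simple connectivity of $\C^n\setminus S$. By Lemma \ref{lem:kappa}(a),
\begin{equation}\label{eq:h}
\wind(h,c)=\wind(h'\circ\Psi,c).
\end{equation}
If a component of $V(h)$ were not contained in $\Psi^{-1}(V(h'))$, a small meridian around a suitable point of it would violate \eqref{eq:h}. By symmetry, $\Psi(V(h))=V(h')$. A meridian at a general point of a component is mapped to a loop that is locally homologous to a meridian or to its inverse. Since orders of vanishing are positive, \eqref{eq:h} shows that they are equal.
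\end{proof}

\subsection{Invariant surfaces along a singular curve}

By the Camacho--Sad theorem \cite{CS}, every foliation on $(\C^2,0)$ has an invariant analytic curve through $0$. We also need Cano's reduction of singularities \cite{Cano}. It states that a foliation on $(\C^3,0)$ becomes, after finitely many blow-ups with smooth invariant centres, a foliation whose singularities are simple and adapted to the exceptional divisor. In particular, outside a discrete set there are local coordinates $(x_1,x_2,x_3)$ in which the divisor is contained in $\{x_1x_2x_3=0\}$ and one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item the foliation is given by $dx_1$;
\item the foliation is the product of a reduced singularity in the $(x_1,x_2)$-plane with the $x_3$-axis, and only $\{x_3=0\}$ can be a non-invariant component of the divisor.
\end{enumerate}

\begin{lemma}\label{lem:separatrix}
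Let $\Gamma$ be a curve in the singular set of a foliation on a complex $3$-manifold. At some point of $\Gamma$ there is a germ of invariant analytic surface containing the germ of $\Gamma$.
\end{lemma}
\begin{proof}
Take coordinates in which $\Gamma$ is the $w$-axis, apply Cano's theorem, and restrict to a small neighbourhood of a general point of $\Gamma$. There the exceptional divisor $D$ (possibly empty) lies over $\Gamma$. Its components are $\CP^1$-bundles over $\Gamma$, and its fibres are trees of rational curves. The singular curves of $D$ and of the foliation are unramified over $\Gamma$, and (i) or (ii) holds everywhere. Points of type (ii) on a non-invariant component are isolated, so we may assume there are none.

It suffices to find a germ of invariant surface upstairs that contains a curve dominating $\Gamma$ and meets the fibre over its base point only at that point. The blow-down is finite on such a germ, and its image is the required surface.

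Suppose first that all components of $D$ are invariant. Apply the Camacho--Sad theorem in a plane $w=w_0$. The strict transform of the resulting curve meets the fibre over $\Gamma$ at a point of type (ii), because at a point of type (i) the only local leaf is $D$. The product of the curve with the $x_3$-axis is a suitable surface.

Suppose next that some non-invariant component has fibres that are not everywhere tangent to the foliation. Then the plaque through a general point of that component is a suitable surface.

It remains to exclude the case where non-invariant components exist and all their fibres are tangent to the foliation. Such a component meets any other component along a curve transverse to the foliation, so the other component is non-invariant too. By connectedness, all components are non-invariant. Hence the foliation is regular along $D$, and each fibre of $D$ lies in a leaf. A fibre is compact and simply connected, so a local first integral extends to a neighbourhood of it. This integral descends to a holomorphic first integral $u$ that is non-constant on $\Gamma$. Then $du\neq0$ at a general point of $\Gamma$, and the foliation is regular there, a contradiction.
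\end{proof}

\section{Homogeneous foliations}

Throughout this section $\eta$ and $\eta'$ are saturated homogeneous forms on $\C^n$, of degrees $k$ and $k'$, with singular sets $S$ and $S'$. We fix a positive bi-Lipschitz equivalence $\Psi\colon\C^n\to\C^n$ between them with $\Psi(0)=0$. Since $\C^n\setminus S$ is simply connected,
\begin{equation}\label{eq:kappa0}
\kappa_{\eta,\eta'}=0.
\end{equation}
A \textbf{Hopf circle} is a loop $s\mapsto e^{2\pi is}x$ with $x\neq0$.

\subsection{The non-dicritical case}

Suppose that $P=\eta(R)$ is nonzero. It is a homogeneous polynomial of degree $k+1$. We recall some classical facts (see \cite{CM}). Contracting $\eta\wedge d\eta=0$ with $R$, and using $L_R\eta=(k+1)\eta$, gives $P\,d\eta=dP\wedge\eta$. Hence $\eta/P$ is closed and $V(P)$ is invariant. Conversely, $R$ is tangent to every homogeneous hypersurface, so every invariant one is contained in $V(P)$.

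\begin{proposition}\label{prop:nondic}
If $P\neq0$ and $\dim\Sing Z\leq2$ for each irreducible component $Z$ of $V(P)$, then $\eta'$ is not dicritical and $k=k'$.
\end{proposition}
\begin{proof}
Write $P=\prod P_i^{m_i}$ with distinct irreducible factors $P_i$ of degrees $d_i$, and put $Z_i=V(P_i)$.

\medskip
\noindent\textit{Step 1: $\eta'$ is not dicritical.} Let $\lambda_i$ be the residue of $\eta/P$ along $Z_i$. The meridians generate $H_1(\C^n\setminus V(P))$, so every rectifiable loop $c$ in this complement satisfies
\begin{equation}\label{eq:periods}
\frac1{2\pi i}\int_c\frac{\eta}{P}=\sum_i\lambda_i\wind(P_i,c).
\end{equation}
Taking a Hopf circle gives $\sum\lambda_id_i=1$.

Suppose that $\eta'$ is dicritical, so that its leaves are invariant under $\C^*$. By Lemma \ref{lem:invariant}, $\Psi(Z_i)$ is then an irreducible analytic cone, hence algebraic. By Theorem \ref{thm:sampaio}, it has degree $d_i$. Let $c'$ be a general Hopf circle and put $c=\Psi^{-1}(c')$. Since $\Psi$ is positive, it preserves the oriented meridians of invariant hypersurfaces, so $\wind(P_i,c)=d_i$. Thus the right side of \eqref{eq:periods} equals $1$. The left side is $0$, because $c$ lies in a leaf. This contradiction shows that $P'=\eta'(R)\neq0$.

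\medskip
\noindent\textit{Step 2: we may assume $\Psi(V(P))=V(P')$.} The maps $x\mapsto t^{-1}\Psi(tx)$, $t>0$, are equivalences between $\eta$ and $\eta'$. By Proposition \ref{prop:limit}, a sequence of them with $t\to0$ converges to a positive equivalence $\Psi_1$. The set $A=\Psi(V(P))$ is analytic by Lemma \ref{lem:invariant}, and $\Psi_1(V(P))$ is the limit of the sets $t^{-1}A$, that is, the tangent cone of $A$ (see \cite{S16}). So $\Psi_1(V(P))$ is a homogeneous hypersurface. It is invariant, hence contained in $V(P')$. The same argument applies to $\Psi_1^{-1}$. We replace $\Psi$ by $\Psi_1$.

\medskip
\noindent\textit{Step 3: the exponents agree.} Let $m=m_i$, and let $m'$ be the order of $P'$ along $\Psi(Z_i)$. Near a general point $x\in Z_i$, take a local first integral $u$ vanishing on $Z_i$. The closed form $\eta/P$ can be written as $du/\rho(u)$, where $\rho$ vanishes to order $m$. Evaluating on $R$ gives $R(u)=\rho(u)$. Therefore the holonomy along the Hopf circle of $x$ is, up to inversion, the time $2\pi i$ flow of $\rho(u)\,\partial/\partial u$.

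If $m\geq2$, this germ has an isolated fixed point of index $m$. The index is a topological invariant, so the holonomy of $\eta'$ along the image loop has the form $\gamma(u')=u'+b\,u'^m+\cdots$ with $b\neq0$. This holonomy preserves the transverse form $\vartheta$ induced by $\eta'/P'$, which has a pole of order $m'$. The coefficient of $u'^{\,m-m'-1}du'$ in $\gamma^*\vartheta-\vartheta$ is a nonzero multiple of $b(m-m')$. Hence $m=m'$. By symmetry the same holds if $m'\geq2$, and otherwise $m=m'=1$.

Theorem \ref{thm:sampaio} now gives $k'+1=\deg P'=\sum m_id_i=k+1$.
\end{proof}

\subsection{The dicritical case}

Assume now that $n\in\{3,4\}$ and that $\eta$ and $\eta'$ are dicritical. Let $\pi\colon\C^n\setminus\{0\}\to\CP^{n-1}$ be the projection. The foliation of $\eta$ is the pull-back of a foliation of $\CP^{n-1}$ with singular set $\pi(S\setminus\{0\})$. Let $S_1,\dots,S_r$ be the components of $S$ of dimension $n-2$. Then the $S_i'=\Psi(S_i)$ are the components of $S'$ of that dimension.

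\begin{lemma}\label{lem:orientation}
For each $i$, the map $\Psi\colon S_i\to S_i'$ preserves orientation if and only if $\Psi\colon\C^n\to\C^n$ does.
\end{lemma}
\begin{proof}
\noindent\textit{Step 1: an invariant hypersurface.} Apply the Camacho--Sad theorem if $n=3$, or Lemma \ref{lem:separatrix} if $n=4$, to the projective foliation, and pull back by $\pi$. We obtain a germ of invariant hypersurface containing a germ of $S_i$. Move to a general point $x\in S_i$ and take an irreducible component $\Sigma$ of the germ there. By Puiseux's theorem with parameters, there are coordinates $(z,y,w)\in\C\times\C\times\C^{n-2}$ at $x$ in which $S=\{z=y=0\}$ and $\Sigma$ is the image of an injective holomorphic map
\begin{equation}\label{eq:puiseux}
(s,w)\mapsto(s^m,y(s,w),w),\qquad y(s,w)=O(s^{m+1}).
\end{equation}
By Lemma \ref{lem:invariant}, $\Sigma'=\Psi(\Sigma)$ is a locally irreducible invariant hypersurface. Moving $x$ slightly, we may assume that it has a description of the same kind in coordinates $(z',y',w')$ at $\Psi(x)$. Both $\Sigma$ and $\Sigma'$ are topological balls.

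Let $K\geq1$ be a bi-Lipschitz constant of $\Psi$ in these coordinates, and put $\delta=1/(8K^2)$. By \eqref{eq:puiseux}, after shrinking, the tangent spaces of $\Sigma\setminus S$ are graphs over the $(z,w)$-space of slope at most $\delta$. Since $y=0$ on $S$, the function $y$ varies by at most $\delta\ell$ along a path of length $\ell$ in $\Sigma$. Also, a short segment in the $(z,w)$-space lifts to a path in $\Sigma$ of at most twice its length, starting at any prescribed preimage of its initial point. The same holds for $\Sigma'$.

\medskip
\noindent\textit{Step 2: an estimate.} Let $e=\partial/\partial y$. For $p\in\Sigma$ near $x$ and small $\zeta\in\C$, put
$$I(p,\zeta)=y'(\Psi(p+\zeta e))-y'(\Psi(p)).$$
We claim that
\begin{equation}\label{eq:I}
|I(p,\zeta)|\geq|\zeta|/(2K).
\end{equation}
Let $q=\Psi(p+\zeta e)$. Lift to $\Sigma'$, starting at $\Psi(p)$, the segment joining the $(z',w')$-projections of $\Psi(p)$ and $q$. The lift has length at most $2K|\zeta|$, and its endpoint $q_1$ satisfies $\|q-q_1\|\leq|I(p,\zeta)|+2\delta K|\zeta|$. Its preimage under $\Psi$ is a path in $\Sigma$ of length at most $2K^2|\zeta|$. Hence
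\begin{align*}
|\zeta|&\leq|y(\Psi^{-1}(q_1))-y(p)|+K\|q-q_1\|\\
&\leq4\delta K^2|\zeta|+K|I(p,\zeta)|,
\end{align*}
which is \eqref{eq:I}. Note that the estimate holds at points of $S$ too. As $\Sigma$ is contractible, $I(\cdot,\varepsilon)$ has winding number $0$ on every small loop in $\Sigma$.

\medskip
\noindent\textit{Step 3: conclusion.} Put $a=\eta(\partial/\partial y)$ and $a'=\eta'(\partial/\partial y')$. On $\Sigma\setminus S$ the kernel of $\eta$ is the tangent space of $\Sigma$. So $a\neq0$ there, and $\eta/a$ differs from $dy$ by a covector of norm at most $\delta$. The same holds for $\eta'$. Consequently, for the forms $\eta/a$ and $\eta'/a'$, the function $J(p,\varepsilon e)$ differs from $I(p,\varepsilon)$ by at most $\delta K\varepsilon<\varepsilon/(2K)$. By Step 2, $\kappa_{\eta/a,\eta'/a'}(c)=0$ for every small loop $c$ in $\Sigma\setminus S$. Then \eqref{eq:kappa0} and Lemma \ref{lem:kappa}(a) give
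$$\wind(a,c)=\wind(a'\circ\Psi,c).$$
In the parametrization \eqref{eq:puiseux}, $a$ is holomorphic and vanishes exactly on $\{s=0\}$. So it has positive winding number on a positive meridian of $S$ in $\Sigma$, and likewise for $a'$. Thus $\Psi$ preserves the normal orientation of $S$ in $\Sigma$. Being positive, it also preserves the normal orientation of $\Sigma$ in $\C^n$. Hence it has the same orientation sign on $S_i$, on $\Sigma$ and on $\C^n$.
\end{proof}

Let $\Lambda\subset\CP^{n-1}$ be a general line, and let $\mathbb S$ be the unit sphere of the corresponding plane in $\C^n$. This $3$-sphere is disjoint from $S$ and $S'$.

\begin{lemma}\label{lem:sphere}
We have $\Psi_*[\mathbb S]=[\mathbb S]$ in $H_3(\C^n\setminus S';\Z)$.
\end{lemma}
\begin{proof}
By Alexander duality, $H_3(\C^n\setminus S';\Z)\cong H_c^{2n-4}(S';\Z)\cong\Z^r$, the coordinates being the linking numbers with the $S_i'$. The sphere $\mathbb S$ bounds a ball in a general plane, so its linking numbers with $S_i$ and $S_i'$ are $\deg S_i$ and $\deg S_i'$. By Lemma \ref{lem:orientation}, the linking number of $\Psi(\mathbb S)$ with $S_i'$ is $\deg S_i$. Finally, $\deg S_i=\deg S_i'$. Indeed, both sets are lines if $n=3$, and Theorem \ref{thm:ffs} applies if $n=4$.
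\end{proof}

We recall the Bott class \cite{Bott} in a form that can be pulled back by homeomorphisms. On $X'=\C^n\setminus S'$, let $\mathcal A'$ be the sheaf of holomorphic functions that are constant on plaques, and let $\mathcal B'=d\mathcal A'$. In terms of a local first integral $u'$, their sections are the functions $F(u')$ and the forms $F(u')\,du'$. Let $\partial$ be the connecting homomorphism of the exact sequence
$$0\to\C\to\mathcal A'\xrightarrow{\ d\ }\mathcal B'\to0.$$
On a fine cover, write $\eta'=g_\alpha\,du'_\alpha$ and choose logarithms of the $g_\alpha$. The functions $(\log g_\beta-\log g_\alpha)/2\pi i$ are sections of $\mathcal A'$. They define a class $\theta\in H^1(X',\mathcal A')$ that does not depend on the choices. The \textbf{Bott class} is
$$B(\eta')=\partial(\theta\smile d\theta)\in H^3(X';\C).$$
In the next lemma the class belongs to the second foliation, while the degree is that of the first.

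\begin{lemma}\label{lem:bott}
We have $\langle B(\eta'),\Psi_*[\mathbb S]\rangle=\pm(k+1)^2$.
\end{lemma}
\begin{proof}
Put $X=\C^n\setminus S$ and $M=\pi(X)$, so that $\pi\colon X\to M$ is a $\C^*$-bundle.

\medskip
\noindent\textit{Step 1: descent of the transverse structure.} Let $V\subset M$ be a small flow box, with a first integral $u$ and a section of $\pi$. Near the image of the section we have $u'\circ\Psi=\tau\circ u\circ\pi$ for some $u'$ and $\tau$. Put $t=\tau\circ u$, a continuous open map $V\to\C$. The function $t\circ\pi\circ\Psi^{-1}$ on $\Psi(\pi^{-1}(V))$ is constant on plaques of $\eta'$, and it is a holomorphic submersion near the image of the section. For a function constant on plaques, the latter property propagates along plaques. The fibres of $\pi$ are connected and lie in leaves, so the function is a holomorphic submersion everywhere.

Cover $M$ by such pairs $(V_\alpha,t_\alpha)$. On overlaps the $t_\alpha$ differ locally by biholomorphisms. The germs $F(t_\alpha)$ and $F(t_\alpha)\,dt_\alpha$, with $F$ holomorphic, therefore form sheaves $\mathcal A$ and $\mathcal B$ on $M$. The sequence $0\to\C\to\mathcal A\to\mathcal B\to0$ is exact, and the inverse image sheaves on $X$ satisfy
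$$\pi^{-1}\mathcal A=\Psi^{-1}\mathcal A',\qquad\pi^{-1}\mathcal B=\Psi^{-1}\mathcal B'.$$
Let $N$ be the topological line bundle on $M$ with cocycle $dt_\alpha/dt_\beta$. Let $\ell\in H^1(M,\mathcal B)$ be the class of $\frac1{2\pi i}\,d\log(dt_\alpha/dt_\beta)$. Then $\partial\ell=\pm c_1(N)$.

\medskip
\noindent\textit{Step 2: winding along the fibres.} Write $\eta'=g_\alpha\,d(t_\alpha\circ\pi\circ\Psi^{-1})$, and put $G_\alpha=g_\alpha\circ\Psi$. Then $G_\beta/G_\alpha=\pi^*(dt_\alpha/dt_\beta)$. So $\Psi^*d\theta=\pi^*\ell$, and the $G_\alpha$ trivialize $\pi^*N$.

On $\pi^{-1}(V_\alpha)$ we also have $\eta=g\,d(u\circ\pi)$, with $g$ homogeneous of degree $k+1$. By \eqref{eq:kappa0} and Lemma \ref{lem:kappa}(b), every Hopf circle $c$ over $V_\alpha$ satisfies
\begin{equation}\label{eq:winding}
\wind(G_\alpha,c)=\wind(g,c)=k+1.
\end{equation}
Choose sections of $\pi$ over the two hemispheres of $\Lambda$. Along the equator they differ by a map to $\C^*$ of degree $\pm1$. Pulling back the trivialization of $\pi^*N$ by these sections gives two trivializations of $N$, which by \eqref{eq:winding} differ by a map of degree $\pm(k+1)$. Hence
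$$\langle c_1(N),[\Lambda]\rangle=\pm(k+1).$$

\medskip
\noindent\textit{Step 3: integration along the fibres.} For a sheaf $\mathcal E$ on $M$ we have $R^1\pi_*\pi^{-1}\mathcal E=\mathcal E$, and the higher direct images vanish. This gives the Gysin map
$$\pi_!\colon H^j(X,\pi^{-1}\mathcal E)\to H^{j-1}(M,\mathcal E).$$
Up to sign, it commutes with connecting homomorphisms and satisfies the projection formula. The section $\pi_!\Psi^*\theta$ of $\mathcal A$ is the monodromy of $\log G_\alpha/2\pi i$ along the fibres. By \eqref{eq:winding}, it is the constant $\pm(k+1)$. Therefore
$$\pi_!\Psi^*B(\eta')=\pm\,\partial\,\pi_!\big(\Psi^*\theta\smile\pi^*\ell\big)=\pm(k+1)\,c_1(N).$$
Since $\mathbb S$ is the circle bundle over $\Lambda$, evaluation on $[\Lambda]$ gives the result.
\end{proof}

\begin{theorem}\label{thm:homogeneous}
Let $n\leq4$. If two saturated homogeneous forms on $\C^n$ are equivalent by a bi-Lipschitz homeomorphism fixing $0$, then they have the same degree.
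\end{theorem}
\begin{proof}
We may assume that the equivalence is positive. If one of the forms is not dicritical, Proposition \ref{prop:nondic} applies. Suppose that both are dicritical. If $n=2$, both are constant multiples of $z_1\,dz_2-z_2\,dz_1$. If $n\in\{3,4\}$, apply Lemma \ref{lem:bott} to $\Psi$ and to the identity map of $\eta'$. With Lemma \ref{lem:sphere}, this gives
$$(k+1)^2=|\langle B(\eta'),\Psi_*[\mathbb S]\rangle|=|\langle B(\eta'),[\mathbb S]\rangle|=(k'+1)^2.$$
Hence $k=k'$.
\end{proof}

\section{Proof of the main results}

\begin{lemma}\label{lem:degrees}
In the situation of Proposition \ref{prop:limit}, if $n\leq4$, then $h\eta$ and $h'\eta'$ have the same degree.
\end{lemma}
\begin{proof}
Proposition \ref{prop:limit}(a) and Theorem \ref{thm:homogeneous} give $\deg\eta=\deg\eta'$. Proposition \ref{prop:limit}(b) and Theorem \ref{thm:sampaio} give $\deg h=\deg h'$.
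\end{proof}

\begin{theorem}\label{thm:main}
Let $n\leq4$, and let $\varphi\colon(\C^n,0)\to(\C^n,0)$ be a bi-Lipschitz equivalence between the foliations defined by $\omega$ and $\omega'$. Then there is $C\geq1$ such that, for all $p$ near $0$,
$$C^{-1}\|\omega(p)\|\leq\|\omega'(\varphi(p))\|\leq C\|\omega(p)\|.$$
\end{theorem}
\begin{proof}
We may assume that $\varphi$ is positive. Put $\nu=\nu(\omega)$ and $\nu'=\nu(\omega')$. Let $\omega_{p,i}$ be the part of degree $i$ in the Taylor expansion of $\omega$ at $p$, measured by its supremum on the unit ball. For $s\leq0$, define
$$N_p(s)=\max_{0\leq i\leq\nu}\big(\log\|\omega_{p,i}\|+is\big),\qquad
N'_p(s)=\max_{0\leq i\leq\nu'}\big(\log\|\omega'_{\varphi(p),i}\|+is\big).$$
We restrict $p$ to a small ball on which $\|\omega_{p,\nu}\|$ and $\|\omega'_{\varphi(p),\nu'}\|$ are bounded away from $0$. Then $N_p(0)$ and $N'_p(0)$ are uniformly bounded. Both functions are convex and piecewise affine. Together they have at most $\nu+\nu'$ corners, and their slopes lie between $0$ and $\max(\nu,\nu')$.

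We claim that there is $L>0$, independent of $p$, with the following property: if $s\leq-L$ and both functions are affine on $[s-L,s+L]$, then their slopes agree there. Otherwise, for each $j$ there is a counterexample $(p_j,s_j)$ with $L=j$. Passing to a subsequence, we may assume that its slopes are fixed integers $d\neq d'$. Put $r_j=e^{s_j}$ and
$$\varphi_j(x)=\frac{\varphi(p_j+r_jx)-\varphi(p_j)}{r_j}.$$
Let $\omega^j$ and $\omega'^j$ be the forms whose vectors of coefficients are
$$e^{-N_{p_j}(s_j)}\,\omega(p_j+r_jx)\qquad\text{and}\qquad e^{-N'_{p_j}(s_j)}\,\omega'(\varphi(p_j)+r_jx).$$
The part of $\omega^j$ of degree $d$ has norm $1$, and its other parts of degree at most $\nu$ have norm at most $e^{-j}$. The remaining terms are $O(r_j)$ on compact sets, because $e^{N_{p_j}(s_j)}$ is bounded below by a positive multiple of $r_j^\nu$. So a subsequence of $\omega^j$ converges to a nonzero homogeneous form of degree $d$. In the same way, a further subsequence of $\omega'^j$ converges to one of degree $d'$. This contradicts Lemma \ref{lem:degrees} and proves the claim.

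Thus the derivative of $N_p-N'_p$ is uniformly bounded and vanishes outside a set of length at most $2L(\nu+\nu'+1)$. Hence $|N_p(s)-N'_p(s)|$ is bounded independently of $p$ and $s$. If $\omega(p)\neq0$, letting $s\to-\infty$ gives the inequalities. If $\omega(p)=0$, then $\omega'(\varphi(p))=0$ as well.
\end{proof}

\begin{corollary}\label{cor:main}
Question \ref{q:metric} has a positive answer for $n\leq4$.
\end{corollary}
\begin{proof}
The multiplicity $\nu(\omega)$ is the largest integer $m$ such that $\|\omega(p)\|=O(\|p\|^m)$. Apply Theorem \ref{thm:main}, noting that $\|\varphi(p)\|$ is comparable to $\|p\|$.
\end{proof}

\begin{theorem}\label{thm:alldim}
Let $\varphi\colon(\C^n,0)\to(\C^n,0)$ be a bi-Lipschitz equivalence between the foliations defined by $\omega$ and $\omega'$. Suppose that $\omega_\nu$ is not dicritical and that $\dim\Sing Z\leq2$ for each irreducible component $Z$ of $V(\omega_\nu(R))$. Then $\nu(\omega)=\nu(\omega')$.
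\end{theorem}
\begin{proof}
Assume that $\varphi$ is positive, and write the initial forms as $h\eta$ and $h'\eta'$ with $\eta,\eta'$ saturated. Apply Proposition \ref{prop:limit} to $\varphi_j(x)=j\varphi(x/j)$ and to the forms with coefficients $j^{\nu(\omega)}\omega(x/j)$ and $j^{\nu(\omega')}\omega'(x/j)$. Since $\omega_\nu(R)=h\cdot\eta(R)$, the hypothesis covers the components of both $V(h)$ and $V(\eta(R))$. Theorem \ref{thm:sampaio} gives $\deg h=\deg h'$, and Proposition \ref{prop:nondic} gives $\deg\eta=\deg\eta'$.
\end{proof}

\section{Examples}

\begin{example}\label{ex:jouanolou}
For $m\geq2$, Jouanolou's form
$$\eta=(x^my-z^{m+1})\,dx+(y^mz-x^{m+1})\,dy+(z^mx-y^{m+1})\,dz$$
is dicritical and has no invariant analytic surface through $0\in\C^3$ \cite{Jouanolou}. So there is no separatrix or holomorphic first integral to which \cite{FS,RT,S26} could be applied. By Corollary \ref{cor:main}, every germ that is bi-Lipschitz equivalent to it has multiplicity $m+1$.
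\end{example}

\begin{example}\label{ex:residues}
For a non-real number $\lambda$, consider the dicritical form of degree $3$ on $\C^4$
$$\eta_\lambda=z_1z_2z_3z_4\Big(\frac{dz_1}{z_1}-\frac{dz_2}{z_2}+\lambda\frac{dz_3}{z_3}-\lambda\frac{dz_4}{z_4}\Big).$$
Put $\lambda'=-\bar\lambda$, and let $A$ be the real linear map of $\C$ with $A(i)=i$ and $A(i\lambda)=i\lambda'$. Both $A$ and $\zeta\mapsto A(\lambda\zeta)/\lambda'$ fix $i$ and have determinant $1$. Hence $A(1)=1+ia$ and $A(\lambda)=\lambda'(1+ib)$ for some real $a,b$. The map
$$\Psi(z)=\big(z_1|z_1|^{ia},\ z_2|z_2|^{ia},\ z_3|z_3|^{ib},\ z_4|z_4|^{ib}\big)$$
is bi-Lipschitz. The multivalued first integrals $u_\lambda=\log(z_1/z_2)+\lambda\log(z_3/z_4)$ satisfy $u_{\lambda'}\circ\Psi=A\circ u_\lambda$, so $\Psi$ is a positive equivalence between $\eta_\lambda$ and $\eta_{\lambda'}$.

The singular set consists of the six coordinate planes. The Baum--Bott residues of $\eta_\lambda$ along them are
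$$4,\qquad2-\lambda-\lambda^{-1},\qquad2+\lambda+\lambda^{-1},$$
each taken twice. For $\lambda=1+i$, the residue along $\{z_1=z_3=0\}$ is $(1-i)/2$ for $\eta_\lambda$ and $(7-i)/2$ for $\eta_{\lambda'}$. So $\Psi$ does not preserve the individual residues. Their sum is $16=(3+1)^2$ for both forms, in agreement with Lemma \ref{lem:bott}.
\end{example}

\end{document}
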